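# Categorical Monodromy for the Calabi–Yau Pair of Degrees 33 and 21

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapustka, Rampazzo and Samal constructed a derived equivalence between Calabi–Yau threefolds $X\subset G(2,6)$ and $Y\subset\mathbb P^8$ of Picard rank 1, and left open how it fits into the stringy Kähler moduli space. We find the four windows that they predicted, and extend their equivalence to an action of the fundamental group of a five-punctured sphere on the derived category. We then prove that this action lifts the integral monodromy of a common mirror family, and that the equivalence lifts parallel transport between its two maximally unipotent points. The action does not factor through the monodromy group.

## 1. Introduction

According to a prediction of Kontsevich (see [ST]), a derived equivalence between Calabi–Yau threefolds with a common mirror should belong to a path in the complex moduli space of that mirror. Loops should act by autoequivalences, and on K-theory all these functors should reduce to parallel transport of 3-cycles. The earlier results closest to ours are the following.

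*Toric wall-crossings.* Fourier–Mukai transforms between birational toric varieties, and between complete intersections in them, were matched with analytic continuation in [BH, CIJ]. The lattice relevant to such a comparison is Iritani's $\widehat\Gamma$-integral structure [Ir].

*The Pfaffian–Grassmannian pair.* Building on [ADS], Donovan [Do] used windows to make the fundamental group of a punctured sphere act on the derived category of this non-birational pair. His result is the model for our Theorem A.

*The pair of degrees 33 and 21.* Miura [Mi] predicted a partner for $X$ from the monodromy of a conjectural Picard–Fuchs equation, and the $I$-function of $X$ was found in [IIM]. The paper [KRS] proves $D(X)\simeq D(Y)$ using one window. It conjectures a common mirror (Conjecture C), and asks for three more windows and their relation to the moduli of that mirror (Remarks 7.6 and 7.7).

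### 1.1. Results

Throughout, $(X,Y)$ is a general pair as in [KRS]. Thus $X$ is the zero locus of a section of $\mathcal U^\vee(1)\oplus\mathcal O(1)^3$ on $G(2,6)$, and $Y=\{Mv=0,\ \operatorname{Pf}M=0\}\subset\mathbb P^8$, for a skew $6\times6$ matrix $M$ and a vector $v$ of linear forms. Let $C=Y\cap\{v=0\}$, a plane cubic, and let $\mathcal I_C^\vee$ be the derived dual of its ideal sheaf. Write $L$ for tensoring by $\mathcal O(1)$ and $T_F$ for the spherical twist in $F$.

**Theorem A.** *The equivalence of [KRS] can be normalized, by line bundles and a shift, to an equivalence $\Psi:D(X)\to D(Y)$ with the following properties.*

1. *The bundle $\mathcal U^\vee|_X$ is spherical, and $\Psi$ sends it to a shift of $\mathcal I_C^\vee$.*
2. *There is an isomorphism of functors*
$$L_Y\circ T_{\mathcal O_Y}\circ T_{\mathcal I_C^\vee}\circ\Psi L_XT_{\mathcal O_X}\Psi^{-1}\simeq[2].\tag{1.1}$$

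*Moreover, the window of [KRS] belongs to a chain of four windows whose equivalences differ successively by the twists in $\mathcal O_X(6)$, $\mathcal U^\vee(5)|_X$ and $\mathcal O_Y(2)$.*

Let $z_3<0<z_1<z_2$ be the roots of $z^3+84z^2-159z+1$, and put $\mathcal M=\mathbb P^1\setminus\{0,z_1,z_2,\infty,z_3\}$. The standard clockwise loops based in the upper half-plane generate $\pi_1(\mathcal M)$, with the single relation $\gamma_0\gamma_1\gamma_2\gamma_\infty\gamma_3=1$. So (1.1) defines a homomorphism $\rho:\pi_1(\mathcal M)\to\operatorname{Aut}D(Y)/[2]$ by
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_\infty,\gamma_3)\mapsto\bigl(L_Y,\ T_{\mathcal O_Y},\ T_{\mathcal I_C^\vee},\ \Psi L_X\Psi^{-1},\ \Psi T_{\mathcal O_X}\Psi^{-1}\bigr).$$

To compare $\rho$ with a mirror, consider
$$f=\frac{a_1a_2a_3a_4\,(1-a_1a_2-a_3a_4)}{(1+a_1)(1+a_2)(1+a_3)(1+a_4)}.$$
This function was suggested by the binomial sum attached to operator 193 in [AESZ]. We compactify its level sets to a smooth projective family $\{Z_z\}_{z\in\mathcal M}$ of Calabi–Yau threefolds. Let $\Lambda=H_3(Z_z,\mathbb Z)/\text{torsion}$, trivialized over the upper half-plane. For $V=Y$ put $x=z$, and for $V=X$ put $x=-1/z$.

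**Theorem B.** *The threefolds $Z_z$ have $(h^{1,1},h^{2,1})=(52,1)$. For $V=X,Y$ there are isometries of lattices $\operatorname{mir}_V:K(V)\to\Lambda$ with the following properties.*

1. *There are a holomorphic volume form $\Omega_V$ on the fibres and convergent series $\varpi_V=1+O(x)$ and $t_V=\log x+O(x)$ such that, for small $x>0$ and all $F\in K(V)$,*
$$\int_{\operatorname{mir}_V(F)}\Omega_V=\varpi_V\cdot\Pi_V(F;t_VH).\tag{1.2}$$
*Here $\Pi_V$ is the Gromov–Witten central charge (1.3).*
2. *The equivalence lifts parallel transport: $\operatorname{mir}_Y\circ\Psi=\operatorname{mir}_X$.*
3. *Under $\operatorname{mir}_Y$, the action of $\rho$ on $K(Y)$ is the monodromy representation on $\Lambda$.*

Conjecture C of [KRS] is established along the way. Parts 2 and 3 depend on the integral lattice in part 1, which that conjecture does not identify.

**Corollary C.** *The loops $\gamma_1,\gamma_2$ have commuting monodromies, but $\rho(\gamma_1),\rho(\gamma_2)$ generate a free group of rank two. Hence the image of $\rho$ contains a free group of infinite rank acting trivially on $H^*(Y,\mathbb Q)$.*

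### 1.2. Plan of the Paper

Section 2 proves Theorem A and is independent of what follows it. In Section 3 we resolve the pencil $f=z$. In Section 4 we connect $X$ and $Y$ to toric complete intersections by conifold transitions. In Section 5 we use these to compute the periods of two real spheres. Section 6 determines the lattice and the parallel transport.

### Notations & Conventions

We work over $\mathbb C$, and all functors are derived. We write $D(V)$ for the bounded derived category and $T_F(A)=\operatorname{Cone}(\operatorname{Ext}^*(F,A)\otimes F\to A)$. Loops compose from right to left.

The lattice $K(V)$ is topological $K^0$ modulo torsion, with its unimodular Euler form $\chi$. The hyperplane class is $H$, and $d=H^3\in\{33,21\}$. We choose the sign of the intersection form on $\Lambda$ so that the clockwise Picard–Lefschetz transformation is $T_\delta(\gamma)=\gamma-\langle\delta,\gamma\rangle\delta$.

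For a Calabi–Yau threefold $V$ with genus zero invariants $N_\beta$, and $\tau\in H^2(V)$, put
$$J_V(\tau)=e^{-\tau}\Bigl(1+\sum_{\beta\ne0}N_\beta e^{\tau\cdot\beta}(\beta+2[\mathrm{pt}])\Bigr),\qquad\widehat\Gamma_V=1-\zeta(2)c_2-\zeta(3)c_3,$$
$$\Pi_V(F;\tau)=\int_VJ_V(\tau)\,\widehat\Gamma_V\sum_k(2\pi i)^k\operatorname{ch}_k(F).\tag{1.3}$$

## 2. Four Windows

The method of this section, which realizes window shifts as twists, goes back to [DS, HS].

### 2.1. The Gauged Linear Sigma Model

Let $S=\mathbb C^2$ and $G=GL(S)$. Let $\mathfrak V$ be the quotient stack by $G$ of
$$\operatorname{Hom}(S,\mathbb C^6)\oplus(S\otimes\det S)\oplus(\det S)^{\oplus3},$$
with coordinates $(B,v,w)$ of R-charges $(0,2,2)$. The superpotential $W$ of [KRS] is linear in $(v,w)$ and lies in the ideal of $2\times2$ minors of $B$. A *brane* is a graded matrix factorization of $W$. A sheaf killed by $W$ defines a brane, which can be built from the terms of any finite locally free resolution [ADS, Lemma 4.10].

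Write $(a,b)$ for $\operatorname{Sym}^{a-b}S^\vee\otimes(\det S^\vee)^b$, call $a+b$ its *degree*, and put $\mathcal O(1)=(1,1)$. Let $\mathcal W$ be the category of branes built from
$$\mathsf I=\{(k,k)\}_{0\le k\le5}\cup\{(k+1,k)\}_{-1\le k\le4}\cup\{(k+2,k)\}_{0\le k\le2}.$$

Let $\widetilde{\mathbb P}$ be the blow-up of $\mathbb P^8$ in the plane of $C$, with exceptional divisor $E$, and put $h=H-E$. It contains the blow-up $q:\widetilde Y\to Y$ in $C$. We use the following results of [KRS, §§5–7].

**(F1)** The threefolds $X\subset G(2,6)$ and $\widetilde Y\subset\widetilde{\mathbb P}$ are cut out by sections of bundles $\mathcal N_X,\mathcal N_Y$, with determinants $\mathcal O(6)$ and $\mathcal O(4h+5H)$. The space $\operatorname{Tot}\mathcal N_X^\vee$ is the locus $\operatorname{rk}B=2$ in $\mathfrak V$. The space $\operatorname{Tot}\mathcal N_Y^\vee$ parametrizes points of $\mathfrak V$ with $(v,w)\ne0$, together with a line $\ell\subset S$ such that $v\in\ell$ and $B\ell\ne0$. Its zero section is the locus $\operatorname{rk}B=1$, and it carries an exact sequence
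$$0\to\mathcal O(-h-H)\to S^\vee\to\ell^\vee=\mathcal O(h)\to0.$$

**(F2)** Pull-back and Knörrer periodicity give functors $r_X,\tilde r$ from branes to $D(X),D(\widetilde Y)$. Their push-forwards to $G(2,6)$ and $\widetilde{\mathbb P}$ are the restrictions to the zero sections.

**(F3)** The functors $r_X:\mathcal W\to D(X)$ and $\tilde r:\mathcal W\to q^*D(Y)\otimes\mathcal O(-2E)$ are equivalences.

**(F4)** On $G(2,6)$, the set $\mathsf I$ forms an exceptional sequence beginning with $(0,-1)$ and ending with $(5,4),(5,5)$.

Put $r_Y\mathcal E=q_*(\tilde r\mathcal E(2E))$. A *window* is a subcategory on which both $r_X$ and $r_Y$ are equivalences. Let $\Phi=r_Yr_X^{-1}$ be the equivalence given by $\mathcal W$.

By (F1), a representation gives a filtered bundle on $\widetilde{\mathbb P}$, to which a torus weight $(a,b)$ contributes
$$\mathcal O\bigl((a-2b)H-(a-b)E\bigr).\tag{2.1}$$
Recall that $\mathcal O(mH+kE)$ has the cohomology of $\mathcal O_{\mathbb P^8}(m)$ for $0\le k\le5$.

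For an irreducible $P$, let $\operatorname{mult}_P(\mathcal E)$ be the cohomology of the complex $\operatorname{Hom}_G(P,\mathcal E|_0)$.

**Observation 2.1.** *If $\operatorname{mult}_P(\mathcal E)=0$, then $P$ can be removed from the bundles that build $\mathcal E$. Suppose that a hyper-Ext functor is one-dimensional on $P$ and zero on the other members of a set $\mathsf J$. Then, on branes built from $\mathsf J$, it is a shift of $\operatorname{mult}_P$, or of its dual in the contravariant case.*

*Proof.* Endomorphisms of $P$ of R-charge zero are scalars, and the other homogeneous ones vanish at the origin. So Gaussian elimination splits off all copies of $P$ as contractible summands. For the second claim, the spectral sequence lets us apply the functor termwise, and endomorphisms of positive R-charge act by zero on a one-dimensional graded space. ∎

**Observation 2.2.** *In either phase, Knörrer periodicity sends a bundle $\mathcal F$ on the zero section to a shift of the restriction of $\mathcal F\otimes\det\mathcal N$. Moreover,*
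$$r_X(\mathcal E(1))=L_Xr_X\mathcal E,\qquad r_Y(\mathcal E(1))=L_Y^{-1}r_Y\mathcal E[2].$$

*Proof.* The first claim follows from (F2), Grothendieck duality for the zero section, and Yoneda's lemma. The shift in the second occurs because $w:\mathcal O(1)\to\mathcal O$ has R-charge 2, while it becomes multiplication by linear forms on $Y$. ∎

### 2.2. Step 1: Two Branes Invisible from $Y$

Let $\iota:\mathfrak G\to\mathfrak V$ be the locus $v=w=0$, and put $\kappa_0=\iota_*\mathcal O$ and $\kappa_1=\iota_*S$. Set $P_0=(6,6)$, $P_1=(6,5)$, and
$$\mathsf J_0=\mathsf I(1),\qquad\mathsf J_1=\bigl(\mathsf I(1)\cup\{(0,0)\}\bigr)\setminus\{P_0\},\qquad\mathsf J_2=\mathsf I\cup\{(5,3)\}.$$
We have $r_Y\kappa_i=0$, and $r_X\kappa_i$ is a shift of $P_i|_X$.

**Lemma 2.3.** *For $i=0,1$, the bundle $P_i|_X$ is spherical. The mutation*
$$\mathbb L_i\mathcal E=\operatorname{Cone}\bigl(\operatorname{Ext}^*(\kappa_i,\mathcal E)\otimes\kappa_i\to\mathcal E\bigr)$$
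*embeds the branes built from $\mathsf J_i$ fully faithfully into those built from $\mathsf J_{i+1}$. For such branes,*
$$r_X\mathbb L_i\mathcal E\simeq T_{P_i|_X}\,r_X\mathcal E,\qquad r_Y\mathbb L_i\mathcal E\simeq r_Y\mathcal E.$$

*Proof.* The Koszul resolution of $\kappa_0$ has terms $\bigwedge^\bullet(S^\vee(1)\oplus\mathcal O(1)^3)$. Hence $\kappa_i$ is built from $\mathsf J_{i+1}$ and one copy of $P_i$. Also $\mathsf J_i\subset\mathsf J_{i+1}\cup\{P_i\}$. Up to shift, duality gives
$$\operatorname{Ext}^*(\kappa_i,\mathcal E)=\operatorname{Ext}^*_{\mathfrak G}(P_i,\iota^*\mathcal E).\tag{2.2}$$

On $\mathfrak G$ there are no higher Exts between irreducibles, and non-scalar maps between them strictly raise the degree. The degree of $P_i$ exceeds all degrees in $\mathsf J_{i+1}$. So (2.2) is $\operatorname{mult}_{P_i}$ on branes built from $\mathsf J_{i+1}\cup\{P_i\}$. Thus $\kappa_i$ is exceptional, and $\mathbb L_i$ removes $P_i$.

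The same degree argument gives $\operatorname{Ext}^*(\mathcal E,\kappa_i)=0$ for $\mathcal E$ built from $\mathsf J_i$. This implies full faithfulness.

By (F4) and Serre duality, on $G(2,6)$ we have $\operatorname{Ext}^*(P_0,P)=0$ for $P\in\mathsf J_0\setminus\{P_0\}$, and
$$\operatorname{Ext}^*(P_1,P)=\begin{cases}\mathbb C[-8],&P=(0,-1),\\0,&P\in\mathsf J_2\setminus\{(0,-1)\}.\end{cases}\tag{2.3}$$
Since $(0,-1)\notin\mathsf J_1$, restriction from $\mathfrak G$ to $G(2,6)$ is bijective on (2.2) when $\mathcal E$ is built from $\mathsf J_i$. So $r_X$ turns the mutation into the twist.

Finally, $\kappa_1$ contains $(0,-1)$ once, so (2.3) gives $\dim\operatorname{Ext}^*_X(P_1,P_1)\le2$. Thus $P_1|_X$ is spherical, as is the line bundle $P_0|_X$. ∎

### 2.3. Step 2: A Brane Invisible from $X$

Let $\mathcal Q$ be the cokernel of $B^T:\mathcal O^6\to S^\vee$, and put $\mathcal K=(\operatorname{Sym}^2\mathcal Q)(3)$. By [Ei, §A2.6], this is a Cohen–Macaulay sheaf on the locus $\operatorname{rk}B\le1$, resolved by a generalized Eagon–Northcott complex
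$$0\to(2,0)\to(2,1)^6\to(2,2)^{15}\to(3,3)^{15}\to(4,3)^6\to(5,3).$$
So $\mathcal K$ is a brane built from $\mathsf J_2$, and $r_X\mathcal K=0$.

The map $\operatorname{Tot}\mathcal N_Y^\vee\to\mathfrak G$ is flat. So by (F1), $\mathcal K$ pulls back to the line bundle $\mathcal L=\mathcal O(-2h-5H)$ on the zero section. Observation 2.2 shows that $r_Y\mathcal K$ is a shift of $\mathcal O_Y(2)$.

**Lemma 2.4.** *On branes built from $\mathsf J_2$, the functor $\operatorname{Ext}^*(-,\mathcal K)$ is dual to $\operatorname{mult}_{(5,3)}$. For $\mathcal E\in\mathcal W(1)$, the functor $r_Y$ is bijective on $\operatorname{Ext}^*(\mathcal E,\mathcal K)$.*

*Proof.* As a representation, $\mathcal K$ is a sum of copies of $(5,3-k)\otimes(2j+l,j+l)$, where $k,j,l\ge0$ are the degrees in $B,v,w$. There is a single copy when $k=l=0$. The constituents are
$$(a,b)=(5+2j+l-i,\ 3-k+j+l+i),\qquad0\le i\le\min(j,k+2).$$
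They satisfy $a\ge5$ and $b\le2a-7$, the latter being an equality only if $k=l=0$ and $i=j$. So, for $P\in\mathsf I\cup\mathsf I(1)$, the space $\operatorname{Hom}(P,\mathcal K)$ is one-dimensional for $P=(5,3),(6,5)$ and zero otherwise. This proves the first claim.

By (2.1), the bundle $P^\vee\otimes\mathcal L$ is filtered by the line bundles
$$\mathcal O\bigl((2b-a-7)H+(2+a-b)E\bigr),$$
where $(a,b)$ runs over the weights of $P$. For $P\in\mathsf I(1)$ the coefficient of $H$ lies in $[-8,0]$, and it is zero only for the weights $(3,5)$ and $(5,6)$. Therefore both sides of
$$\operatorname{Hom}(P,\mathcal K)\to H^*(\widetilde{\mathbb P},P^\vee\otimes\mathcal L)$$
have the same dimension. The map is injective, because $\mathcal K$ is torsion free on its irreducible support and $\widetilde{\mathbb P}$ dominates that support.

So $\tilde r$ is bijective on $\operatorname{Ext}^*(\mathcal E,\mathcal K)$. By (F3) and adjunction, so is $r_Y$. ∎

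### 2.4. Step 3: The Elliptic Curve

**Lemma 2.5.** *The object $\Phi(\mathcal U^\vee(5)|_X)$ is a shift of $\mathcal I_C^\vee(2)$.*

*Proof.* Let $\mathcal E\in\mathcal W$. By (F2), (2.3) and Observation 2.1, the functor $\operatorname{Ext}^*(\mathcal U^\vee(5),r_X\mathcal E)$ is a shift of $\operatorname{mult}_{(0,-1)}(\mathcal E)$. Since $q_*\mathcal O(-E)=\mathcal I_C$, we also have
$$\operatorname{Ext}^*(\mathcal I_C^\vee(2),r_Y\mathcal E)=H^*\bigl(\widetilde{\mathbb P},\mathcal E(E-2H)\bigr).$$

A weight $(a,b)$ of a member of $\mathsf I$ contributes $\mathcal O((a-2b-2)H+(1-a+b)E)$. If $a-b=2$, this is $\mathcal O(-kH-E)$ with $k\in\{0,1,2\}$, which is acyclic. Otherwise it has the cohomology of $\mathcal O_{\mathbb P^8}(a-2b-2)$, which vanishes except for the weight $(0,-1)$.

So this functor too is a shift of $\operatorname{mult}_{(0,-1)}$, and Yoneda's lemma applies. ∎

### 2.5. Step 4: Closing the Loop

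*Proof of Theorem A.* By Lemma 2.3, the categories
$$\mathcal W(1),\qquad\mathbb L_0\mathcal W(1),\qquad\mathbb L_1\mathbb L_0\mathcal W(1),\qquad\mathcal W$$
are windows. The equivalences of the first three differ by the twists in $\mathcal O_X(6)$ and $\mathcal U^\vee(5)$.

For $\mathcal E\in\mathcal W(1)$, put $\mathcal E'=\mathbb L_1\mathbb L_0\mathcal E$ and define $\mathcal E''$ by the triangle
$$\mathcal E''\to\mathcal E'\to\operatorname{Ext}^*(\mathcal E',\mathcal K)^\vee\otimes\mathcal K.$$
The first claim of Lemma 2.4 shows that $\mathcal K$ is exceptional and that $\mathcal E''\in\mathcal W$.

By (2.2) we have $\operatorname{Ext}^*(\kappa_i,\mathcal K)=0$, so $\operatorname{Ext}^*(\mathcal E',\mathcal K)=\operatorname{Ext}^*(\mathcal E,\mathcal K)$. The second claim of Lemma 2.4 now gives
$$r_X\mathcal E''\simeq T_{\mathcal U^\vee(5)}T_{\mathcal O_X(6)}\,r_X\mathcal E,\qquad r_Y\mathcal E''\simeq T^{-1}_{\mathcal O_Y(2)}\,r_Y\mathcal E.$$
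Using Observation 2.2, we get for every $A\in D(X)$
$$\Phi\,T_{\mathcal U^\vee(5)}T_{\mathcal O_X(6)}L_X(A)\simeq T_{\mathcal O_Y(2)}^{-1}L_Y^{-1}\Phi(A)[2].$$

An autoequivalence that fixes the structure sheaf and all skyscraper sheaves is the identity [Hu, Corollary 5.23]. So the two functors are isomorphic. Setting $\Psi=L_Y^{-2}\Phi L_X^5$ and using Lemma 2.5 gives both assertions. ∎

## 3. The Mirror Pencil

Put $p=a_1a_2$ and $g=(1+a_1)(1+a_2)$. Primes denote the same expressions in $a_3,a_4$, so that $f=pp'(1-p-p')/gg'$. Let $U\subset\mathbb C^4$ be the locus $pp'gg'(1-p-p')\ne0$.

**Observation 3.1.** *The function $1/f$ is birationally equivalent to the Laurent polynomial $G_1G_2G_3$ in $u_1,\dots,u_4$ of [KRS, §3].*

*Proof.* Put $w=u_4/u_2$, $y=u_1u_2/(1+u_1)$, $v=u_3/(1+y)$ and $\sigma=1+w+v$. The map
$$a=\Bigl(u_1,\ \frac{(1+w)y}{u_1(1+y)\sigma},\ w,\ \frac v{w\sigma}\Bigr)$$
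is birational. We have $G_1=(1+u_1)(1+y)(w+v)/w$, $G_2=(1+y)(1+a_2)\sigma$ and $G_3=\sigma/(yv)$, whose product is $1/f(a)$. ∎

**Lemma 3.2.** *The function $f$ has three critical points on $U$. They are non-degenerate, with values $z_1,z_2,z_3$.*

*Proof.* The critical equations give $a_1=a_2=a$, $a_3=a_4=b$ and
$$a^2(1+a)=b^2(1+b)=1-a^2-b^2.$$
Hence $(a-b)(a^2+ab+b^2+a+b)=0$. If the second factor vanishes, the sum of the two equations becomes $(a+b+1)^3=0$. This forces $ab=0$, which is excluded.

So the critical scheme is the reduced scheme $a=b$, $a^3+3a^2=1$. The critical value is $y^3$, where $y=a^2/(1+a)$ satisfies $y^3+3y^2-6y+1=0$. These cubes are $z_1\approx0.0063$ (for $a>0$), $z_2\approx1.85$, and $z_3\approx-85.9$ (for $a<-1$). ∎

### 3.1. The Resolution

Let $\mathsf S$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,\infty)$ and $(\infty,0)$. The morphism $p:\mathsf S\to\mathbb P^1$ has two singular fibres $F_0,F_\infty$, each a pair of lines. Let $B$ be the sum of the two exceptional curves, and $A$ the sum of the curves $a_1=-1$ and $a_2=-1$. These four curves are sections of $p$. They are disjoint, except that the components of $A$ meet at $o=(-1,-1)$.

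On $P=\mathsf S\times\mathsf S$ we have $\operatorname{div}f=D_0-D_\infty$, where
$$D_0=F_0+B+F_0'+B'+Q,\qquad D_\infty=F_\infty+A+F_\infty'+A',\qquad Q=\{p+p'=1\}.$$
The form $\prod da_i/(1+a_i)$ has divisor $-D_\infty$. So the members $Z_z^0$ of the pencil are anticanonical. Let $\mathrm{Bs}=D_0\cap D_\infty$.

**Proposition 3.3.** *There is a projective family $\{Z_z\}_{z\in\mathbb C^*}$, defined over $\mathbb R$, with crepant morphisms $Z_z\to Z_z^0$ that are isomorphisms outside $\mathrm{Bs}$. It is smooth apart from the three critical points of $f|_U$.*

*Proof.* The divisor $D_0+D_\infty-Q$ has simple normal crossings, and $Q$ is transverse to its strata outside
$$F_\infty\times F_\infty,\qquad o\times F_0,\qquad F_0\times o.$$
At any other base point, the local equation is $u_1\cdots u_k=v_1\cdots v_l$ with $k+l\le4$. This is smooth unless $k=l=2$, when it is a node.

Near $F_\infty\times F_\infty$, put $r=1/p$ and choose local equations $\alpha,\beta$ of $A,B$ with $p/g=\beta/\alpha$. The equation is
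$$\beta\beta'(r+r'-rr')+z\alpha\alpha'rr'=0.$$
Up to symmetry there are three cases.

- If $\beta\beta'\ne0$, the fibre is smooth, except for one node at the product of the singular points of the two factors.
- If $\beta=0\ne\beta'$, the equation is $\xi\eta=r'^2\alpha'$, where $\eta=r+r'-rr'$ and $\xi=\alpha'r'+\beta\beta'(1-r')/(z\alpha)$.
- If $\beta=\beta'=0$, it is $(r+m)(r'+m)=m^2$, where $m=\beta\beta'/(z\alpha\alpha'-\beta\beta')$.

Near $o\times F_0$, choose the local equations so that $g'=\alpha'/\beta'$. Put $b_i=1+a_i$, $m=pp'\beta'$ and $\gamma=z\alpha'+m$. The equation is
$$m(b_1+b_2-p')=\gamma b_1b_2.$$
There are two cases.

- If $\alpha'=0$, put $c=1/(p\beta')$. The equation is $(m-\gamma b_1)(b_1+b_2-p'-c\gamma b_1)=b_1^2\gamma(c\gamma-1)$.
- If $\alpha'\ne0$, it is $(\gamma b_1-m)(\gamma b_2-m)=pp'^2\beta'(p\beta'-\gamma)$. The Morse lemma with parameters turns this into $\xi\eta=p'^2\beta'\psi_0$, where $\psi_0$ depends only on $z$ and the second factor, and $\psi_0\equiv\beta'-z\alpha'\pmod{p'}$. On each component of $F_0$, the function $\psi_0$ has one simple zero, at $g'=1/z$. This is the singular point of $F_0$ only for $z=1$.

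Thus the singularities in $\mathrm{Bs}$ are nodes and twelve smooth rational curves, all independent of $z$. The curves are the components of $(B\cap F_\infty)\times F_\infty$, of $o\times F_0$, and of their transposes. Along them, in local coordinates $\xi,\eta,u,v$ on the fibres, the family is
$$\xi\eta=u^2\psi\qquad\text{or}\qquad\xi\eta=u^2v^2\psi,$$
where $\{\psi(u,v,z)=0\}$ is empty or smooth over the $z$-line.

Blowing up $\xi=\eta=u=0$ is crepant and removes the factor $u^2$. So blowing up the twelve curves in turn leaves only the nodes. Each node lies on a smooth surface in $\mathrm{Bs}$ that is a product of two of our curves in $\mathsf S$. Blowing up the strict transforms of these surfaces in turn resolves the nodes by small resolutions, and does not change the smooth locus. ∎

By adjunction and rationality of the singularities, $Z_z$ is a Calabi–Yau threefold for $z\in\mathcal M$.

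### 3.2. The Topology of the Fibres

**Lemma 3.4.** *For $z\in\mathcal M$, the Euler number $e(Z_z)$ is $102$.*

*Proof.* Take $z$ general.

*The open part.* The map $(a_1,a_2)\mapsto(p,g)\in(\mathbb C^*)^2$ is the quotient by the transposition. Counting preimages gives $e(Z_z\cap U)=4e_0-4e_1+e_2$, where the terms are as follows.

- $e_0$ is the Euler number of $\{pp'(1-p-p')=zgg'\}\subset(\mathbb C^*)^4$. This has a free $\mathbb C^*$-action, so $e_0=0$.
- $e_1=2$ is that of $\{(a,p'):a\ne0,-1,\ p'\ne0,1-a^2\}$.
- $e_2$ is that of the curve $a^2b^2(1-a^2-b^2)=z(1+a)^2(1+b)^2$ with $a,b\ne0,-1$. Its closure has bidegree $(4,4)$. The added points are tacnodes at $(0,-1),(-1,0)$ and nodes at $(0,\infty),(\infty,0),(\infty,\infty)$. So $e_2=-16+9-5=-12$.

Thus the open part contributes $-20$.

*The base locus.* We have $e(P)=36$ and $e(P\setminus D_\infty)=2^2$. Also $e(P\setminus D_0)=0$, since the $\mathbb C^*$-action with weights $(1,-1,1,-1)$ has no fixed point there. Fibring by $(p,p')$ gives $e(U)=1-(-1)(-2)^2=5$. Hence $e(\mathrm{Bs})=36-4-0+5=37$.

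*The nodes.* On $\mathsf S$, the divisor $F_0+B$ has 3 double points, $F_\infty+A$ has 4, and the two divisors meet in 4 points. So $2\cdot3\cdot4+4^2=40$ points of $P$ lie on two components of $D_0-Q$ and two of $D_\infty$. Ten of them lie on $Q$, and the other thirty are nodes. The only node on $Q$ is the one in $F_\infty\times F_\infty$. The small resolutions therefore add 31.

*The curves.* The local equations show that the twelve curves have $4+4+2=10$ crossings and $8+12=20$ points where $\psi=0$. The fibre of the resolution has Euler number 2 over a general point, 3 over a zero of $\psi$, and 4 over a crossing. This adds $12\cdot2+20+10=54$.

The total is $-20+37+31+54=102$. ∎

**Lemma 3.5.** *We have $b_2(Z_z)\le52$, and hence $b_3(Z_z)\le4$.*

*Proof.* The base locus has 48 components: 8 products of a point and $\mathsf S$, then $32+4$ products of two curves, and the 4 components of $Q\cap(A+A')$. With the twelve exceptional divisors, $Z_z\setminus U$ has 60 components. The functions $a_i$ and $1+a_i$ give eight relations among them. These are independent, as one sees from the orders along the components of $\mathrm{Bs}$ contained in $A\cup A'$. So it suffices to show that the 60 divisors span $H^2(Z_z,\mathbb Q)$.

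The monodromy on $H^2$ is finite, as $h^{2,0}=0$, and it is trivial around the $z_i$. So it is killed by a base change $z=w^m$. By Deligne's global invariant cycle theorem, $H^2(Z_z)$ is then the image of $H^2(\overline{\mathcal Z})$, for a smooth compactification $\overline{\mathcal Z}$ of the pulled-back family.

Let $U^\circ=U\setminus\{(p-1)(p'-1)=0\}$, and let $U_m^\circ\subset\overline{\mathcal Z}$ be its cover $w^m=f$. Then $H^2(U_m^\circ,\mathbb C)=\bigoplus_{\zeta^m=1}H^2(U^\circ,\mathcal L_\zeta)$ for rank one local systems $\mathcal L_\zeta$.

The map $(p,p')$ makes $U^\circ$ a bundle whose fibre is a product of two four-punctured spheres. For $\zeta\ne1$, the system $\mathcal L_\zeta$ is non-trivial on both factors, so only its second direct image is non-zero. This has monodromy $\zeta$ around $p+p'=1$, and so $H^2(U^\circ,\mathcal L_\zeta)=0$. For $\zeta=1$ there is no class of weight two, since $U^\circ$ is open in $\mathbb C^4$.

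Hence $H^2(\overline{\mathcal Z})$ restricts to zero on $U_m^\circ$, and is spanned by the components of the complement. Over $U$, the divisors $p=1$ and $p'=1$ of the cover are irreducible and principal, so they may be discarded. Restricting to a general fibre proves the claim. ∎

## 4. Two Conifold Degenerations

The use of conifold transitions to find mirrors goes back to [BCKS]. We apply it to a partial degeneration whose small resolution is explicit. Consider the following lists of linear forms in $H,H_1,H_2$, where exponents denote repetition.

| $V$ | $\mathcal D$ | $\mathcal D'$ |
|---|---|---|
| $X$ | $H_1^{(3)},\ H_2^{(3)},\ H^{(3)},\ H-H_1-H_2$ | $(H+H_1)^{(2)},\ (H+H_2)^{(2)}$ |
| $Y$ | $H_1^{(3)},\ H_2^{(3)},\ (H-H_1)^{(2)},\ (H-H_2)^{(2)}$ | $H^{(3)},\ H+H_1+H_2$ |

Products over $D$ and $D'$ will run over $\mathcal D$ and $\mathcal D'$. The two lists have the same sum.

**Proposition 4.1.** *For $V=X,Y$, the family of $V$ degenerates to a nodal threefold with a projective small resolution $\widehat V$ of the following form. It is a complete intersection in a split projective bundle over $\mathbb P^2\times\mathbb P^2$, whose nef cone is spanned by $H,H_1,H_2$. After cancelling common copies of $H$, the toric divisors have classes $\mathcal D$ and the equations have classes $\mathcal D'$. Each exceptional curve has degree one on $H_1+H_2$.*

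In particular, the projective bundle formula reads
$$\int_{\widehat V}\varphi=\operatorname*{Res}_{H=0}\ \operatorname*{Res}_{H_1=H_2=0}\ \varphi\,\frac{\prod D'}{\prod D}.\tag{4.1}$$

*Proof.* Let $\mathbb P^{20}$ parametrize pairs of a skew $6\times6$ matrix $M$ and a vector $v$. The members of the two families are linear sections, of codimensions 9 and 12, of
$$\Sigma_X=\{\operatorname{rk}M\le2,\ Mv=0\},\qquad\Sigma_Y=\{\operatorname{Pf}M=0,\ Mv=0\}.$$
This description is due to Galkin; see [GJ]. Write
$$M=\begin{pmatrix}[a]&\Xi\\-\Xi^T&[b]\end{pmatrix},\qquad v=(\phi,\psi),$$
where $a,b,\phi,\psi\in\mathbb C^3$ and $[a]$ is the cross product with $a$. Form the $3\times2$ matrices $K=(a,\phi)$ and $K'=(b,\psi)$.

In the equations of $\Sigma_X$, substitute $(\epsilon a,\epsilon b)$ for $(a,b)$. As $\epsilon\to0$, the limit is supported in
$$W_X=\{\operatorname{rk}\Xi\le1,\ K^T\Xi=0,\ \Xi K'=0\}.$$
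In those of $\Sigma_Y$, substitute $\epsilon\Xi$ for $\Xi$. They become $a\times\phi=-\epsilon\Xi\psi$, $b\times\psi=\epsilon\Xi^T\phi$ and $a^T\Xi b=\pm\epsilon^2\det\Xi$. Taking scalar products of the first with $a,\phi$ and of the second with $b$, we see that the limit is supported in
$$W_Y=\{\operatorname{rk}K\le1,\ \operatorname{rk}K'\le1,\ K^T\Xi K'=0\}.$$

These sets are the images of projective bundles $\widehat W_V$ over $\mathbb P^2\times\mathbb P^2\ni(u,w)$:
$$\widehat W_X=\{\Xi\in\mathbb Cuw^T,\ u^TK=w^TK'=0\}\subset\mathbb P\bigl(\mathcal O(-1,-1)\oplus\mathcal O^{12}\bigr),$$
$$\widehat W_Y=\{\operatorname{im}K\subset u,\ \operatorname{im}K'\subset w,\ u^T\Xi w=0\}\subset\mathbb P\bigl(\mathcal O(-1,0)^2\oplus\mathcal O(0,-1)^2\oplus\mathcal O^9\bigr).$$

The map $\widehat W_X\to W_X$ is an isomorphism outside $\{\Xi=0,\ \operatorname{rk}K\le1\}$ and the analogous locus for $K'$. These have codimension three. Near a general point of the first, $K'$ determines $w$, and $\Xi=nw^T$ with $n\in a^\perp$. The remaining equation is $n\cdot\phi=0$, with $\phi$ taken modulo $a$.

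The map $\widehat W_Y\to W_Y$ is an isomorphism outside $\{K=0\}$ and $\{K'=0\}$, again of codimension three. Near a general point of the first, the equation is the determinant of $K:\mathbb C^2\to(\Xi w)^\perp$.

In both cases the transversal singularity is a threefold node, and the choice of $u$ on a line is its small resolution. So a general three-dimensional linear section $V_0$ of $W_V$ is irreducible and nodal, and its preimage $\widehat V$ has the stated form.

By (4.1), the degree of $V_0$ is the coefficient of $H_1^2H_2^2$ in
$$\frac{(1+H_1)^2(1+H_2)^2}{1-H_1-H_2},\qquad\text{respectively}\qquad\frac{1+H_1+H_2}{(1-H_1)^2(1-H_2)^2}.$$
These coefficients are 33 and 21. Thus the flat limit of the linear sections has support $V_0$ and is generically reduced. As $V_0$ is normal, the limit equals $V_0$ by Hironaka's lemma [Ha, III.9.11–12]. ∎

If $\nu$ is the number of nodes, then $e(\widehat V)=e(V)+2\nu$. The numbers $H^3$ and $c_2\cdot H$ are unchanged, since the Hilbert polynomial is.

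We also need two theorems on Gromov–Witten invariants. The first is due to Li and Ruan [LR, Theorem B]; see also [IX, §3]. For $n>0$,
$$N_n(V)=\sum_{H\cdot\beta=n}N_\beta(\widehat V),\tag{4.2}$$
and the sum is finite. In $H$-degree zero, the $k$-fold covers of each exceptional curve contribute $k^{-3}$.

For the second, let $\beta=(n,i,j)$ denote coordinates dual to $\mathbf H=(H,H_1,H_2)$. Put
$$c(\beta)=\frac{\prod\Gamma(1+D'\cdot\beta)}{\prod\Gamma(1+D\cdot\beta)},\qquad I(y,\mu)=\sum_{\beta\in\mathbb N^3}\frac{c(\beta-\mathbf H)}{c(-\mathbf H)}\,y^{n-H}\mu^{i+j-H_1-H_2}.$$
Write $I=\varpi\,(1-\tau+\cdots)$ with $\tau=\tau_0H+\tau_1(H_1+H_2)$. Givental's mirror theorem [Gi] says that, after push-forward to the toric variety,
$$I=\varpi\,J_{\widehat V}(\tau).\tag{4.3}$$

## 5. Computation of the Periods

That a positive real cycle should be mirror to the structure sheaf is a principle from [Ir, AGIS]. We prove it for a deformation of $f$ mirror to $\widehat V$, and then continue in the deformation parameter.

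### 5.1. Step 1: Two Real Spheres

For $\lambda>0$, define
$$F_Y=\frac{\prod(1+a_i^{-1})}{1-\lambda p-\lambda p'},\qquad\omega_Y=\frac{\prod d\log a_i}{1-\lambda p-\lambda p'}\qquad\text{on }\{a_i>0,\ \lambda(p+p')<1\},$$
$$F_X=(1-2\lambda+\lambda p+\lambda p')\prod\frac{a_i}{1+a_i},\qquad\omega_X=\prod\frac{da_i}{1+a_i}\qquad\text{on }\{a_i<-1\}.$$
For $Y$, use as coordinates $a_1$, $a_3$ and the quotients of $\lambda p,\lambda p'$ by $1-\lambda p-\lambda p'$. For $X$, use $-1-a_i$. Then the domain is $\mathbb R_{>0}^4$, the form $\omega_V$ is its Haar measure, and $F_V$ is a Laurent polynomial with positive coefficients. Its Newton polytope is independent of $\lambda$ and contains all the vectors $\pm e_i$.

Thus $\log F_V$ is proper and strictly convex in logarithmic coordinates. At $\lambda=1$ we have $F_Y=1/f$ and $F_X=-f$. So $\{F_V=1/x\}$ is a 3-sphere $\mathbb S_V\subset Z_z$ for $0<x<x_V$, where $x_Y=z_1$ and $x_X=-1/z_3$. It is the vanishing cycle at $x_V$.

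At $\lambda=1$, put $\Omega_V=\omega_V/d\log f$. Since $\omega_X=f\omega_Y$, the form $\Omega_Y$ is the residue of $\omega_X/(f-z)$, and $\Omega_X=z\Omega_Y$. So both are volume forms on $Z_z$. Orient $\mathbb S_V$ so that $\pi_V(x)=\int_{\mathbb S_V}\Omega_V$ is positive.

**Lemma 5.1.** *The integral $\mathsf M(s,\lambda)=\int F_V^{-s}\omega_V$ extends meromorphically in $s$. The coefficients of the formal series*
$$\mathsf P(x,\lambda)=\sum_{s}\operatorname{Res}\ \mathsf M(s,\lambda)\,x^{-s}$$
*are real analytic in $\lambda>0$, and $\mathsf P(x,1)$ converges to $\pi_V(x)$ for small $x>0$.*

*Proof.* We use the standard continuation of Euler–Mellin integrals; compare [NP]. Cut $\mathbb R_{>0}^4$ along a unimodular refinement of the normal fan of the Newton polytope. Each cone contributes
$$\int_{[0,1]^4}G(u,\lambda)^{-s}\prod u_i^{m_is-1}\,du,$$
where $m_i>0$ and $G$ is a polynomial, positive on the cube. Integration by parts gives the continuation, with poles in a fixed discrete set and analytic dependence on $\lambda$.

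Moreover, $\mathsf M(s,1)=\int_0^{x_V}\pi_V(x)x^{s-1}dx$. By regularity of the Gauss–Manin connection, $\pi_V$ has a convergent expansion in powers of $x$ and $\log x$. The residues of its Mellin transform recover this expansion. ∎

### 5.2. Step 2: Small $\lambda$

Put $\lambda_0=1$ for $Y$ and $\lambda_0=1-2\lambda$ for $X$. From now on, evaluate $I,\varpi,\tau$ at $y=\lambda_0x$ and $\mu=\lambda/\lambda_0$.

**Lemma 5.2.** *For small $\lambda$ we have $\mathsf P=\varpi\,\Pi_{\widehat V}(\mathcal O;\tau)$.*

*Proof.* In $F_V/\lambda_0$ and $\omega_V$, treat the coefficients $\mu$ of $p$ and of $p'$ as independent, and take the Mellin transform in both. Dirichlet's integral and four beta integrals give
$$\mathsf K_Y=\frac{\prod_{k=1}^2\Gamma(s_k)^3\Gamma(s-s_k)^2}{\Gamma(s)^3\Gamma(s+s_1+s_2)},\qquad\mathsf K_X=\Gamma(s)^3\Gamma(s-s_1-s_2)\prod_{k=1}^2\frac{\Gamma(s_k)^3}{\Gamma(s+s_k)^2}.$$
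In both cases $\mathsf K=\prod\Gamma(D)/\prod\Gamma(D')$, evaluated at $\mathbf H=(s,s_1,s_2)$. Mellin inversion along $\operatorname{Re}s_k=\epsilon>0$ gives
$$\mathsf M=\frac{\lambda_0^{-s}}{(2\pi i)^2}\iint\mathsf K\,\mu^{-s_1-s_2}\,ds_1ds_2.$$

The kernel decays exponentially on the contour. By the functional equation of $\Gamma$, the integral of $|\mathsf K|$ over the contour shifted by $(-i,-j)$ is $O(5^{i+j})$, locally uniformly in $s$. So for small $\mu$ we may move both contours to the left. This expresses $\mathsf M$ as the sum of the residues at $(s_1,s_2)=(-i,-j)$, and that sum converges locally uniformly for $s\notin\mathbb Z$.

For $k\in\mathbb Z$, the reflection formula gives
$$\Gamma(D-k)=(-1)^k\,\frac{\Gamma(1+D)\,\Gamma(1-D)}{D\,\Gamma(1-D+k)}.$$
Also $\widehat\Gamma_{\widehat V}=\prod\Gamma(1+D)/\prod\Gamma(1+D')$. Take residues at $s=-n$. The signs cancel because $\sum D=\sum D'$, and (4.1) gives $\mathsf P=\int_{\widehat V}\widehat\Gamma_{\widehat V}\,I$. Now apply (4.3). ∎

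### 5.3. Step 3: The Mirror Map

**Lemma 5.3.** *We have $\varpi=1+O(x)$, $\tau_0=\log x+O(x)$ and $\tau_1=\log\lambda+O(x)$. The coefficients of $\varpi$ and $\tau_1$ extend analytically to all $\lambda>0$. At $\lambda=1$, the coefficients of $\varpi$ are non-negative and $\tau_1=0$.*

*Proof.* The series $\varpi\tau_0$ and $\varpi\tau_1$ are obtained from $\varpi=\sum c(n,i,j)y^n\mu^{i+j}$ by differentiating each term with respect to $n$ and $i$, respectively.

*The case of $Y$.* Here $c$ vanishes to second order at lattice points with $i>n$ or $j>n$. This gives everything except the vanishing of $\tau_1$. For fixed $j\le n$, the function $c$ of $i$ is a constant multiple of
$$\frac{\sin^2\pi i}{\pi^2}\cdot\frac{(i+1)\cdots(i+n+j)}{i^2(i-1)^2\cdots(i-n)^2}.$$
So $\sum_i\partial_ic$ is a multiple of the sum of the residues of a rational function of degree at most $-2$. Hence it is zero.

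*The case of $X$.* At order $x^0$, the binomial and logarithmic series give
$$\tau_0=\log y+\log(1+2\mu)=\log x,\qquad\tau_1=\log\mu-\log(1+2\mu)=\log\lambda.$$

Put $R(i)=\binom{n+i}n^2$, so that $c=R(i)R(j)\,n!/\bigl(i!\,j!\,(n-i-j)!\bigr)$. Introduce variables $\lambda_1,\lambda_2$, to be set equal to $\lambda$. Write $\theta_k=\lambda_k\partial_{\lambda_k}$ and $u=\lambda_0+\lambda_2$.

The coefficient of $x^n$ in $\varpi$ is $R(\theta_1)R(\theta_2)(\lambda_1+u)^n$. This is the constant term of $F_X^n$, so it is a polynomial in $\lambda$ with non-negative coefficients. The coefficient of $x^n$ in $\varpi\tau_1$ is $R(\theta_1)R(\theta_2)k_n$, where
$$k_n=\partial_\epsilon\big|_{\epsilon=0}\sum_{i\ge0}\binom n{i+\epsilon}\lambda_1^{i+\epsilon}u^{n-i-\epsilon}=-\int_0^u\frac{(u-v)^n}{\lambda_1+v}\,dv.$$
Indeed, both expressions satisfy $k_0=\log(\lambda_1/(\lambda_1+u))$ and $k_n=(\lambda_1+u)k_{n-1}+u^n/n$.

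The integral is analytic at $(\lambda_1,u)=(\lambda,1-\lambda)$ for all $\lambda>0$. Near $\lambda=1$ it is a series in the monomials $\lambda_1^{-k}u^{n+k}$ with $k\ge1$. The operator $R(\theta_1)$ kills those with $k\le n$, so $R(\theta_1)k_n=O(u^{2n+1})$. Since $R(\theta_2)$ has order $2n$, the result vanishes at $u=0$. ∎

### 5.4. Step 4: Passing to $\lambda=1$

**Proposition 5.4.** *There are convergent real series $\varpi_V=1+O(x)$ and $t_V=\log x+O(x)$ with $\pi_V=\varpi_V\,\Pi_V(\mathcal O;t_VH)$. The coefficients of $\varpi_V$ are non-negative.*

*Proof.* For small $\lambda$, Lemma 5.2 reads
$$\frac{\mathsf P}\varpi=-\frac{\tau^3}6+\zeta(2)\,c_2\cdot\tau-\zeta(3)e(\widehat V)+\nu\varphi(\tau_1)+\sum_{H\cdot\beta>0}N_\beta\,(2-\tau\cdot\beta)\,e^{\tau\cdot\beta},$$
where $\varphi(t)=2\operatorname{Li}_3(e^t)-t\operatorname{Li}_2(e^t)$. Since $\varphi''=te^t/(e^t-1)$, the function $\varphi$ extends analytically to $\mathbb R$. Its value at $0$ is $2\zeta(3)$.

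The coefficient of $(\log x)^2$ is $-\frac12H^2\cdot(\tau-H\log x)$. By Lemmas 5.1 and 5.3, it follows that the coefficients of $\tau_0$ also extend analytically to $\lambda>0$. By the finiteness in (4.2), each coefficient of the identity therefore continues to $\lambda=1$.

There $\tau_1=0$, and $-\zeta(3)e(\widehat V)+2\nu\zeta(3)=-\zeta(3)e(V)$. By (4.2), the right side becomes $\Pi_V(\mathcal O;\tau_0H)$. Take $\varpi_V=\varpi$ and $t_V=\tau_0$ at $\lambda=1$. They converge because the coefficients of $(\log x)^3$ and $(\log x)^2$ in $\pi_V$ do. ∎

## 6. Proof of the Monodromy Theorem

### 6.1. The Integral Lattice

A clockwise loop around $x=0$ replaces $t=t_V$ by $t-2\pi i$, and hence $\Pi_V(F)$ by $\Pi_V(F(1))$. So the translates of $\mathbb S_V$ have periods $\varpi_V\Pi_V(\mathcal O(k))$, which span a four-dimensional space. Lemmas 3.4 and 3.5 now give $(h^{1,1},h^{2,1})=(52,1)$.

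A class in $\Lambda_{\mathbb Q}$ is thus determined by its period, and (1.2) defines an isomorphism $\operatorname{mir}_V:K(V)_{\mathbb Q}\to\Lambda_{\mathbb Q}$. It sends $\mathcal O$ to $\mathbb S_V$, and it turns $L$ into the monodromy around $x=0$.

**Proposition 6.1.** *The map $\operatorname{mir}_V$ is an isometry of $K(V)$ onto $\Lambda$.*

*Proof.* *The point class.* Consider the point $a=0$ for $Y$, and $a=(-1,-1,-1,-1)$ for $X$. Near it, $x$ is a product of four real local coordinates, and the domain of §5.1 is their positive orthant. The vanishing 3-torus meets $\mathbb S_V$ transversally in one point. It is monodromy invariant, and its period tends to $\pm(2\pi i)^3$. So its class is $\pm\operatorname{mir}_V(\mathcal O_{\rm pt})$.

*The form.* The pulled-back intersection form is skew and $L$-invariant. Hence it equals $\chi(-,\theta\,-)$ with $\theta=\alpha+\beta H^2$. The previous paragraph gives $\alpha=\pm1$.

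Write $\Pi_V(F;tH)=(2\pi i)^3\chi(v_t,F)$. Up to exponentially small terms,
$$\operatorname{ch}v_t=e^{tH/2\pi i}\bigl(1-c_2/24+\mathrm{const}\cdot[\mathrm{pt}]\bigr).$$
Griffiths transversality gives $\chi(\theta^{-1}v_t,\partial_tv_t)=0$. As $t\to-\infty$, the left side tends to $-\beta d/2\pi i$. So $\beta=0$.

Near $x_V$, the Picard–Lefschetz formula gives
$$\varpi_V=\alpha\,(2\pi)^{-4}\,\pi_V\log(x_V-x)+\text{holomorphic},$$
and $\pi_V\sim c\,(x_V-x)$ with $c>0$. So $\alpha\varpi_V'\to+\infty$ as $x\uparrow x_V$. But $x_V$ is the singular point nearest to $x=0$, and $\varpi_V$ has non-negative coefficients. Hence $\alpha=1$.

*The lattice.* Both $K(V)$ and $\operatorname{mir}_V^{-1}\Lambda$ are unimodular and $L$-invariant, and contain $\mathcal O$ and $\mathcal O_{\rm pt}$. We claim that there is only one such lattice.

In any such lattice, the orthogonal complement of $\langle\mathcal O,\mathcal O_{\rm pt}\rangle$ is a unimodular direct summand. It contains $\sigma=\mathcal O_H-\chi(\mathcal O_H)\mathcal O_{\rm pt}$, and is rationally spanned by $\sigma$ and the class $\ell$ with $\operatorname{ch}\ell=H^2/d$. If $\xi=a\sigma+b\ell$ lies in it, then
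$$\chi(\xi,\sigma)=b,\qquad\chi(\xi,L\xi)=-a^2d$$
are integers. As $d$ is squarefree, $a\in\mathbb Z$. By unimodularity, the complement is $\mathbb Z\sigma+\mathbb Z\ell$. ∎

This proves part 1 of Theorem B. It identifies the polarized variation of Hodge structure near $0$ and $\infty$ with the A-model variations of $Y$ and $X$, so the Yukawa couplings agree. Together with Observation 3.1 and Proposition 3.3, this gives Conjecture C of [KRS].

### 6.2. A Rigidity Lemma

Put $R_V=L_VT_{\mathcal O_V}$, acting on $K(V)_{\mathbb Q}$. The next lemma is in the spirit of Levelt's rigidity theorem for hypergeometric groups.

**Lemma 6.2.** *The algebra $\mathbb F=\mathbb Q[R_V]$ is a quartic field. Let $c$ be an involution with $cR_Vc=R_V^{-1}$, and let $\delta,\delta'$ be non-zero rational eigenvectors of $c$. If $R_VT_\delta$ and $R_VT_{\delta'}$ have the same characteristic polynomial, then $\delta'=\pm\delta$.*

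*Proof.* For any operator $A$ and vector $\delta$, the matrix determinant lemma gives
$$\det(1-sAT_\delta)=\det(1-sA)\Bigl(1+\sum_{k\ge1}\chi(\delta,A^k\delta)s^k\Bigr).\tag{6.1}$$
Take $A=L$ and $\delta=\mathcal O$. Since $\chi(\mathcal O_X(1))=12$ and $\chi(\mathcal O_Y(1))=9$, the characteristic polynomials of $R_X$ and $R_Y$ are
$$s^4+8s^3+15s^2+8s+1,\qquad s^4+5s^3+9s^2+5s+1.$$

So $u=s+s^{-1}$ generates $\mathbb Q(\sqrt3)$, respectively $\mathbb Q(\sqrt{-3})$. The norm of $u^2-4$ is $d$, so neither of $\pm(u^2-4)$ is a square in $\mathbb Q(u)$. Hence $\mathbb F$ is a quartic field that does not contain $\sqrt{-1}$.

Write $\delta'=\varepsilon\delta$ with $\varepsilon\in\mathbb F$, and let a bar denote the automorphism $R_V\mapsto R_V^{-1}$. By (6.1),
$$\chi\bigl(\delta,(\varepsilon\bar\varepsilon-1)R_V^k\delta\bigr)=0\qquad\text{for all }k\ge1.$$
Since $\chi$ is non-degenerate, $\varepsilon\bar\varepsilon=1$. The eigenvector condition gives $\bar\varepsilon=\pm\varepsilon$. So $\varepsilon^2=\pm1$, and therefore $\varepsilon=\pm1$. ∎

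### 6.3. Parallel Transport

**Theorem 6.3.** *The isometry $\Theta=\operatorname{mir}_Y^{-1}\operatorname{mir}_X$ equals $\pm\Psi$ on $K(X)$. The vanishing cycle at $z_2$ is $\pm\operatorname{mir}_Y(\mathcal I_C^\vee)$.*

*Proof.* Let $\operatorname{mir}_Y(\delta)$ be this vanishing cycle. The vanishing cycles at $z_1$ and $z_3$ are $\mathbb S_Y$ and $\mathbb S_X$. So the relation in $\pi_1(\mathcal M)$ and the relation (1.1) read
$$R_YT_\delta\,\Theta R_X\Theta^{-1}=1,\qquad R_YT_{\mathcal I_C^\vee}\,\Psi R_X\Psi^{-1}=1.\tag{6.2}$$
Here $\delta\ne0$, because $R_X$ and $R_Y$ have different characteristic polynomials.

The family is defined over $\mathbb R$. So each of the five real intervals $I\subset\mathcal M$ gives an involution $c_I$ of $\Lambda$, by complex conjugation on the fibre. The clockwise monodromy around a puncture is $c_Ic_{I'}$, where $I$ and $I'$ are the intervals to its left and right.

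For real $t$ we have $\overline{\Pi_V(F;tH)}=\Pi_V(F^\vee;tH)$. Thus $c_{(0,z_1)}$ is the duality $\mathbb D$ on $K(Y)$, and $c_{(-\infty,z_3)}$ is $\mathbb D$ on $K(X)$. It follows that
$$c_{(z_1,z_2)}=\mathbb D\,T_{\mathcal O_Y}\ \text{ on }K(Y),\qquad c_{(z_2,\infty)}=L_X\mathbb D\ \text{ on }K(X).$$

These involutions conjugate $R_Y$ and $R_X$, respectively, to their inverses. Both preserve the vanishing cycle at $z_2$ up to sign. The first fixes $[\mathcal I_C^\vee]$, whose Chern character is $1-[C]$. The second fixes $[\mathcal U^\vee]$, since $\mathcal U(1)\simeq\mathcal U^\vee$.

By (6.2), Lemma 6.2 applies on both sides. It gives
$$\delta=\pm[\mathcal I_C^\vee],\qquad\Theta^{-1}\delta=\pm[\mathcal U^\vee].$$
Now (6.2) shows that $\Psi^{-1}\Theta$ commutes with $R_X$. It sends $[\mathcal U^\vee]$ to $\pm[\mathcal U^\vee]$, and this vector spans $K(X)_{\mathbb Q}$ over $\mathbb F$. Hence $\Psi^{-1}\Theta=\pm1$. ∎

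Replacing $\Psi$ by $\Psi[1]$ if necessary, which does not affect Theorem A, we obtain part 2 of Theorem B. All five local monodromies have now been identified, which gives part 3.

*Proof of Corollary C.* The only cohomology of $\mathcal I_C$ is $H^2\simeq H^3\simeq\mathbb C$. So $\operatorname{Ext}^*(\mathcal I_C^\vee,\mathcal O_Y)$ has dimension two and Euler characteristic zero. The twists in these two objects therefore commute on cohomology.

By a theorem of Keating [Ke], in the form given in [Ki], the twists in two 3-spherical objects generate a free group if the objects are not shifts of each other and their total Ext has dimension at least two. This group has trivial centre, so it injects into $\operatorname{Aut}D(Y)/[2]$. Its commutator subgroup has the required properties. ∎

**Remark 6.4.** By Theorem B, the four windows of §2.5 lift parallel transport along four paths from $\infty$ to $0$. Consecutive paths differ by a loop around $z_3$, $z_2$ and $z_1$, in that order. In particular, the elliptic curve that appears in the construction of [KRS] accounts for the middle conifold point.

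**Remark 6.5.** We have not determined whether $\rho$ is injective. Corollary C shows that this cannot be decided on K-theory.
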